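\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title[Generic well-posedness for 1.5D Vlasov--Maxwell]{Transversal Characteristics and Generic Global Well-Posedness for the one and one-half dimensional Vlasov--Maxwell System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q83, 35L60; Secondary: 82D10}
\keywords{Kinetic theory, Vlasov--Maxwell, global well-posedness, generic data}

\begin{document}

\begin{abstract}
In the Vlasov--Maxwell system without relativistic corrections, particles can reach the speed of light and resonate with the field. We study this system in one space and two velocity dimensions, for bounded, compactly supported distributions of arbitrary size. The main result is that the Cauchy problem is globally well posed for generic data. For each $T$, the data in an open dense set launch a unique solution on $[0,T]$, which is classical if the datum is $C^1$. The topology is that of the $\infty$-Wasserstein distance together with the $L^1$ norm. Moreover, every $C^1$ datum can be changed on a set of arbitrarily small measure so that its solution stays classical until time $T$. Particles may cross $|v_1|=1$ repeatedly: uniqueness and smoothness can be lost only through particles that arrive there with zero acceleration. For all data, every bounded, compactly supported weak solution is transported by a measure-preserving flow.
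\end{abstract}

\maketitle

\section{Introduction}

On time scales too short for collisions to matter, the particles of a plasma interact only through the electromagnetic field that they create together. If their motion is Newtonian, their density $f(t,x,v)\ge0$ and the fields $E,B$ solve the Vlasov--Maxwell system
\begin{equation}\tag{VM}
\left\{\begin{gathered}
\partial_tf+v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_vf=0,\\
\partial_tE=\nabla\times B-j,\qquad \nabla\cdot E=\rho,\\
\partial_tB=-\nabla\times E,\qquad \nabla\cdot B=0.
\end{gathered}\right.
\end{equation}
Here $x,v\in\R^3$, the charge and current are $\rho=\int f\,dv$ and $j=\int vf\,dv$, and light has speed one. The relativistic system (RVM) has the velocity $v/\sqrt{1+|v|^2}$ in place of $v$.

Both systems have global weak solutions \cite{DL}, but their classical theories are very different. The particles of (RVM) are slower than light. For that system there is the continuation criterion of Glassey and Strauss \cite{GStr}. Large classical solutions are global in one and one-half dimensions \cite{GS}, and a recent preprint \cite{OAI} establishes this in three dimensions. In (VM) a particle can keep pace with a wave, and the usual estimates for derivatives of the field then break down.

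The simplest setting in which this resonance occurs has $x\in\R$ and $v\in\R^2$:
\begin{equation}\tag{1.5D VM}\label{VM}
\left\{\begin{gathered}
\partial_tf+v_1\partial_xf+K\cdot\nabla_vf=0,\qquad K=(E_1+v_2B,\;E_2-v_1B),\\
\partial_xE_1=\rho=\int f\,dv-b(x),\qquad \partial_tE_1=-j_1,\\
\partial_tE_2+\partial_xB=-j_2,\qquad \partial_tB+\partial_xE_2=0,
\end{gathered}\right.
\end{equation}
with a fixed background $b$ and initial values $(f^0,E_2^0,B^0)$. Glassey, Pankavich and Schaeffer \cite{GPS} bounded the support and the fields of a classical solution, and bounded $\nabla f$ away from $|v_1|=1$. Their estimate continues the solution if the particles stay away from that set. They also obtained global solutions for symmetric data whose magnetic field vanishes identically. For a model with one transported field, Nguyen, Anderson and Pankavich \cite{NAP} proved an a priori $C^{0,1/2}$ bound on the field. Carrillo and Labrunie \cite{CL} constructed global weak solutions and local characteristic solutions of a related laser--plasma model. We know of no earlier large data result that gives uniqueness or smoothness for \eqref{VM} on long time intervals when $B\ne0$ and particles cross the speed of light.

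We show that crossing is harmless, and that the problem is globally well posed for generic data of any size. Call a solution \emph{transversal} if its support contains no \emph{grazing point}, that is, no point at which
$$|v_1|=1\qquad\text{and}\qquad E_1+v_2B=0 .$$
A transversal solution is unique among weak solutions, depends H\"older continuously on its datum, and is classical if the datum is $C^1$ (Theorem \ref{T:trans}). For every $T$, the data whose solution is transversal on $[0,T]$ form an open dense set. Hence a dense $G_\delta$ set of data launch a unique solution for all time (Theorem \ref{T:generic}). Moreover, any $C^1$ datum launches a classical solution on $[0,T]$ once it is changed on a suitable set of arbitrarily small measure (Theorem \ref{T:lusin}).

These statements have limits. The modified data vanish on a thin set, so density holds in the $L^1$ and Wasserstein distances, and we make no claim in the $C^1$ topology. The modification that gives a classical solution depends on $T$, and the generic data that serve for all times need not be continuous. We do not decide whether every smooth datum has a global classical solution.

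The proofs rest on two observations. First, the waves $E_2\pm B$ have only half a derivative a priori. However, a particle that crosses the speed of light at time $s_0$ with nonzero acceleration moves relative to the wave like $(s-s_0)^2$. Along such a path, half a derivative suffices for a log-Lipschitz estimate. Second, the nearly grazing particles have small measure, uniformly in the field. They cannot simply be deleted, since deleting them changes the field and makes other particles graze. We let the deleted set depend on the field and find a self-consistent choice by a fixed point argument.

Several ingredients come from earlier work. The conserved momentum $v_2+A$ is used as in \cite{GPS}, division by $v_1\mp1$ goes back to \cite{GStr}, and Lemma \ref{L:avg}(a) adapts the estimate of \cite{NAP}. Rough forces were integrated along trajectories in \cite{CJ,JM}, and our stability proof follows the pattern of Yudovich \cite{Y} and Loeper \cite{L}. The bound on the grazing set is a quantitative form of Bulinskaya's lemma \cite{B}. Fixed point schemes with absorption of particles appear in control theory \cite{GH}. Baire's theorem gives generic uniqueness for other equations in \cite{G,W}, where global smooth solutions are available as a starting point. Here their density is the main thing to be proved.

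Section 2 contains the a priori estimates and the results valid for all data. Section 3 treats transversal solutions, and Section 4 shows that they are generic.

We fix $b,E_2^0,B^0\in C^1_c(\R)$ and $m,M>0$, write $z=(x,v)\in\R^3$, and take initial densities in
$$\cD=\Big\{f^0:\ 0\le f^0\le M,\ \ \supp f^0\text{ is compact},\ \ \int f^0\,dz=m\Big\}.$$
The neutral case of \cite{GPS} is $m=\int b\,dx$, but neutrality will not be needed. The data supported in $\{|z|\le r\}$ form the subset $\cD_r$. The Wasserstein distance $d_\infty(f^0,g^0)$ is the infimum of all $\delta$ for which some measure concentrated on $\{|z-\tilde z|\le\delta\}$ has marginals $f^0dz$ and $g^0d\tilde z$.

A \emph{solution} on $[0,T]$ is a bounded, nonnegative, compactly supported function $f$, weakly continuous in $t$, with $f(0)=f^0$, that satisfies the Vlasov equation in distributions. Its fields are given, with $R_\pm=E_2\pm B$, by
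\begin{equation}\label{fields}
E_1=\int_{-\infty}^x\rho(t,y)\,dy,\qquad
R_\pm=R^0_\pm(x\mp t)-\int_0^tj_2(s,x\mp(t-s))\,ds .
\end{equation}
It is \emph{classical} if $f,E,B$ are $C^1$, and \emph{global} if it is a solution on every $[0,T]$. We write $[\,\cdot\,]_\alpha$ for the $\alpha$-H\"older seminorm in the space variable, so that $[\,\cdot\,]_0$ is the oscillation. Constants $C$ may depend on $T$, $r$ and the fixed quantities above; other dependence is indicated where it arises.

\section{\emph{A priori} Estimates}

The first lemma extends the bounds of \cite{GPS} to weak solutions and adds half a derivative for the fields.

\begin{lemma}\label{L:bounds}
Every solution on $[0,T]$ with datum in $\cD_r$ satisfies $f\le M$, has $|z|\le C$ on its support, and obeys
$$\|E_1\|_{C^{0,1}}+\|E_2\|_{C^{0,1/2}}+\|B\|_{C^{0,1/2}}\le C\quad\text{on }[0,T]\times\R .$$
\end{lemma}

This regularity turns out to be enough to define a flow.

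\begin{theorem}\label{T:flow}
Every $f^0\in\cD$ launches at least one global solution. For any solution on $[0,T]$ there is an open set $\Omega\subset\R^3$ of full measure such that exactly one characteristic $t\mapsto Z_t(z)$ issues from each $z\in\Omega$. The maps $Z_t$ are injective and locally H\"older continuous on $\Omega$, they preserve Lebesgue measure, and $f(t,Z_t(z))=f^0(z)$ almost everywhere. In particular, $\int\Phi(f(t))\,dz$ is constant for every continuous $\Phi$ with $\Phi(0)=0$.
\end{theorem}

We need some notation before the proofs. For a solution, the potential $A=\int_{-\infty}^xB\,dy$ satisfies $\partial_tA=-E_2$ and $\Box A:=(\partial_t^2-\partial_x^2)A=j_2$. Hence
\begin{equation}\label{dAl}
A(t,x)=A_{\rm free}(t,x)+\frac12\int_0^t\int_{x-t+s}^{x+t-s}j_2(s,y)\,dy\,ds,
\end{equation}
where $A_{\rm free}$ is bounded and is determined by $E_2^0$ and $B^0$.

We also use fields that do not come from a solution. A \emph{field with constant $N$} is a pair $\cA=(E_1,A)$ on $[0,T]\times\R$, with $A\in C^1$, for which
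$$|E_1|,\quad |\nabla_{t,x}E_1|,\quad |A|,\quad |\Box A|,\quad |R_\pm|,\quad [R_\pm(t)]_{1/2}$$
are all at most $N$. Here $E_2=-\partial_tA$, $B=\partial_xA$ and $R_\pm=E_2\pm B$. Convergence of fields means locally uniform convergence of $E_1$, $A$ and $\nabla A$. Since
\begin{equation}\label{null}
(\partial_t\pm\partial_x)R_\pm=-\Box A,\qquad(\partial_t\pm\partial_x)A=-R_\mp,
\end{equation}
the functions $R_\pm$ are $\frac12$-H\"older in $(t,x)$. By the Arzel\`a--Ascoli theorem, the fields with constant $N$ form a compact convex set.

A \emph{characteristic} is a solution $Z=(X,V)$ on $[0,T]$ of $\dot X=V_1$, $\dot V=K(s,Z)$. The quantity $p=V_2+A(s,X)$ is constant along it, and
\begin{equation}\label{newton}
\ddot X=F(s,X,p),\qquad F=E_1+\tfrac12(p-A)(R_+-R_-).
\end{equation}
Thus $Z$, $\dot Z$ and the $\frac12$-H\"older norm of $\ddot X$ are bounded in terms of $N$, $T$ and the value of $Z$ at any one time. By Peano's theorem a characteristic passes through every point. We measure its distance from grazing by
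$$\gamma(Z)=\min_{0\le s\le T}\Big(\big||V_1(s)|-1\big|^{1/3}+|\dot V_1(s)|\Big).$$
Finally, fix a smooth $\phi:\R\to[0,1]$ that equals $0$ on $[-1,1]$ and $1$ outside $(-2,2)$.

\begin{lemma}\label{L:avg}
Let $g$ be a bounded, compactly supported, weakly continuous solution of $\partial_tg+v_1\partial_xg+\nabla_v\cdot(Kg)=0$ on $[0,T]$, where $K$ is bounded on $\supp g$. Set
$$S_\pm(t,\xi)=\int_0^t\int v_2\,g(s,\xi\pm s,v)\,dv\,ds .$$
\begin{enumerate}
\item[(a)] $[S_\pm(t)]_{1/2}$ is bounded in terms of $T$ and the bounds for $g$, $K$ and $|v|$ on $\supp g$.
\item[(b)] If $g$ is uniformly $\beta$-H\"older in $x$, with $0<\beta<1$, then $[S_\pm(t)]_{(1+\beta)/2}$ is bounded.
\item[(c)] If $g$ is Lipschitz and $K$ is continuous, then $\partial_\xi S_\pm$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the upper sign and put $w=v_1-1$. For $0<\lambda\le1$, define $S^\lambda$ like $S=S_+$ but with the extra factor $\phi(w/\lambda)$. Testing the equation with $\psi(v)=v_2\phi(w/\lambda)/w$ gives
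\begin{equation}\label{ibp}
\partial_\xi S^\lambda=-\Big[\int\psi g\,dv\Big]_{s=0}^{s=t}+\int_0^t\int\nabla\psi\cdot Kg\,dv\,ds,
\end{equation}
with $g$ and $K$ evaluated at $(s,\xi+s,v)$. Hence $|\partial_\xi S^\lambda|\le C/\lambda$. The remainder $S-S^\lambda$ involves only $|w|\le2\lambda$. With $\beta=0$ in case (a), we obtain for $0<h\le1$
$$|S(t,\xi+h)-S(t,\xi)|\le C(h/\lambda+\lambda h^\beta).$$
The choice $\lambda=h^{(1-\beta)/2}$ proves (a) and (b). In case (c), the right side of \eqref{ibp} is continuous and $|\partial_\xi(S-S^\lambda)|\le C\lambda$. So $\partial_\xi S^\lambda$ converges uniformly as $\lambda\to0$.
\end{proof}

In the next two lemmas, $Z$ is a characteristic of a field with constant $N$, with $|Z(0)|\le r$ and $\gamma(Z)\ge\eta>0$. Constants may depend on $N$, $\eta$, $\beta$ and the bound $N_1$ below. For either choice of sign we write
$$\Xi(s)=X(s)\mp s,\qquad W=\dot\Xi=V_1\mp1 .$$

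\begin{lemma}\label{L:osc}
Let $0<\lambda\le\min(\eta^3/8,1/2)$. Then $|\{s:|W(s)|<\lambda\}|\le C\lambda$.

Further, let $0\le\beta<1$ and $t\le T$. Suppose that $G\in C^1([0,t]\times\R)$ and $\tilde\Xi\in C^2([0,t])$ satisfy
$$[G(s)]_{(1+\beta)/2}+[\partial_sG(s)]_{\beta/2}\le H,$$
$$|\tilde\Xi-\Xi|\le\lambda^2,\qquad|\dot{\tilde\Xi}-W|\le\lambda/2,\qquad|\ddot{\tilde\Xi}|\le N_1 .$$
Then for every $U\in C^1([0,t])$,
$$\Big|\int_{\{s\le t:\,|W|\ge\lambda\}}\partial_\xi G(s,\tilde\Xi(s))\,U(s)\,ds\Big|\le CH\ell_\beta\Big(\sup|U|+\int_0^t|\dot U|\,ds\Big),$$
where $\ell_0=\log(1/\lambda)$ and $\ell_\beta=1$ for $\beta>0$.
\end{lemma}

\begin{proof}
Since $\dot W$ is H\"older continuous, $[0,T]$ splits into at most $C$ closed intervals $J$ on which $\dot W$ oscillates by at most $\eta/4$. On each $J$, either $|\dot W|\ge\eta/4$ throughout, or $|\dot W|<\eta/2$ throughout and so $|W|\ge\eta^3/8$. Let $s_J$ minimize $|W|$ on $J$. In the first case $|W|$ increases on each side of $s_J$ at rate at least $\eta/4$. In both cases, therefore,
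\begin{equation}\label{parab}
|s-s_J|\le C|W(s)|,\qquad|\Xi(s)-\Xi(s_J)|\le CW(s)^2\qquad(s\in J).
\end{equation}
The first inequality gives the measure bound. Also, $J\cap[0,t]\cap\{|W|\ge\lambda\}$ has at most two components $I$, and $\int_I|W|^{\beta-1}ds\le C\ell_\beta$ for each of them.

On such an $I$ put $\tilde W=\dot{\tilde\Xi}$ and
$$q(s)=G(s,\tilde\Xi(s))-G(s,\Xi(s_J)),\qquad e(s)=\partial_sG(s,\tilde\Xi(s))-\partial_sG(s,\Xi(s_J)).$$
We have $|\tilde W|\ge|W|/2$, and $|\tilde\Xi(s)-\Xi(s_J)|\le CW^2$ by \eqref{parab}. Hence $|q|\le CH|W|^{1+\beta}$ and $|e|\le CH|W|^\beta$. Since $\tilde W\,\partial_\xi G(s,\tilde\Xi)=\dot q-e$,
$$\int_I\partial_\xi G\;U\,ds=\Big[\frac{qU}{\tilde W}\Big]_{\partial I}-\int_I\Big(\frac{q\dot U}{\tilde W}-\frac{qU\dot{\tilde W}}{\tilde W^2}+\frac{eU}{\tilde W}\Big)ds .$$
The right side is at most $CH\big(\sup|U|\,(1+\int_I|W|^{\beta-1}ds)+\int_I|\dot U|\,ds\big)$ in absolute value. Summing over $I$ completes the proof.
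\end{proof}

This yields a substitute for a Lipschitz bound on the force.

\begin{lemma}\label{L:force}
There is $D_0\in(0,1/e)$ with the following property. Let $\tilde X\in C^2([0,t])$ with $|\ddot{\tilde X}|\le N_1$, put $Y=\tilde X-X$, and suppose that
$$|Y(0)|+|\dot Y(0)|+\int_0^t|\dot Y|\,ds\le D\le D_0 .$$
Then $|\dot Y|\le C\sqrt D$ on $[0,t]$, and
\begin{equation}\label{loglip}
\Big|\int_0^t\big(F(s,\tilde X,p)-F(s,X,p)\big)\,ds\Big|\le CD\log(1/D).
\end{equation}
The logarithm may be omitted, with $C$ depending on the bound, if
\begin{equation}\label{extra}
\sup_s\big([R_\pm(s)]_{(1+\beta)/2}+[\Box A(s)]_{\beta/2}\big)<\infty\quad\text{for some }\beta\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $|\dot Y(s)|=u>2D$. As $|\dot Y(0)|\le D$ and $|\ddot Y|\le C$, we have $|\dot Y|\ge u/2$ on an interval of length $u/C$ ending at $s$. So $u^2\le CD$. We may therefore take $\lambda=C_1\sqrt D$ with $|Y|\le\lambda^2$ and $|\dot Y|\le\lambda/2$.

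The term $E_1$ in \eqref{newton} contributes at most $CD$. For the term containing $R_\pm$, put $G(s,\xi)=((p-A)R_\pm)(s,\xi\pm s)$. By \eqref{null},
$$\partial_sG=R_+R_--(p-A)\Box A .$$
Thus $G$ obeys the bounds in Lemma \ref{L:osc} with $H=C$ and $\beta=0$, or with the $\beta$ of \eqref{extra}. These bounds survive extending $G$ as a constant in $s$ and mollifying it, so we may assume $G\in C^1$.

The integral of $G(s,\Xi+Y)-G(s,\Xi)$ over $\{|W|<\lambda\}$ is at most $C\lambda\sqrt D\le CD$. On $\{|W|\ge\lambda\}$ write this difference as $\int_0^1\partial_\xi G(s,\Xi+\theta Y)Y\,d\theta$. Lemma \ref{L:osc}, with $\tilde\Xi=\Xi+\theta Y$ and $U=Y$, bounds its integral by $CD\ell_\beta$.
\end{proof}

\begin{lemma}\label{L:char}
Let $\cA$ be a field with constant $N$.
\begin{enumerate}
\item[(a)] Let $Z,\tilde Z$ be characteristics with $|Z(0)|\le r$ and $\gamma(Z)\ge\eta>0$. There are $\delta_0,\alpha,C>0$, depending on $N,T,r,\eta$, such that if $|\tilde Z(t_0)-Z(t_0)|\le\delta\le\delta_0$ for some $t_0$, then $|\tilde Z-Z|\le C\delta^\alpha$ on $[0,T]$. Under \eqref{extra} one may take $\alpha=1$, with constants depending also on that bound.
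\item[(b)] All characteristics with $Z(0)=z$ have the same value $\gamma(Z)=:\gamma(\cA,z)$. This value is jointly continuous in $z$ and in the field with constant $N$.
\item[(c)] For $0<\eta\le1$ and a constant $C$ depending only on $N,T,r$,
\begin{equation}\label{measure}
\big|\{|z|\le r:\ \gamma(\cA,z)<\eta\}\big|\le C\eta .
\end{equation}
\item[(d)] The flow $Z_t$ on $\Omega=\{z:\gamma(\cA,z)>0\}$ is injective and preserves Lebesgue measure. For $g^0\in\cD$, the function $g(t)=g^0\circ Z_t^{-1}$ is the only bounded, nonnegative, compactly supported, weakly continuous solution of the Vlasov equation with field $\cA$ and datum $g^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Translating and reversing time preserves the class of fields and equation \eqref{newton}, so we may assume $t_0=0$. Let $Y=\tilde X-X$ and $D(t)=2\delta+\int_0^t|\dot Y|\,ds$, with $\delta>0$. Since $|\tilde p-p|\le C\delta$, Lemma \ref{L:force} gives $\dot D\le CD\log(1/D)$ as long as $D\le D_0$. For small $\delta$ it follows that $D(T)\le(2\delta)^{\exp(-CT)}$. Now use $|Y|\le D$, $|\dot Y|\le C\sqrt D$ and $V_2=p-A$. Under \eqref{extra} we have instead $|\dot Y|=\dot D\le CD$, which gives $\alpha=1$.

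(b) By (a), a characteristic with $\gamma>0$ is the only one through any of its points. So $\gamma(\cA,z)$ is well defined. Let $(\cA_n,z_n)\to(\cA,z)$, and let $Z^n$ be corresponding characteristics. Every subsequence has a further subsequence that converges in $C^1$ to a characteristic of $\cA$ issuing from $z$. Hence $\gamma(\cA_n,z_n)\to\gamma(\cA,z)$. If $z\in\Omega$, the whole sequence $Z^n$ converges.

(c) Suppose first that $\cA$ is smooth in $x$, so that its flow preserves measure. If $\gamma(Z)<\eta$, then $|W|<\eta^3$ and $|\dot W|<\eta$ at some time $s_0$, for one choice of sign. For $|s-s_0|\le\eta^2$, H\"older continuity gives $|\dot W(s)|\le C\eta$, and hence $|W(s)|\le C\eta^3$. So at one of the $C\eta^{-2}$ times in $\eta^2\mathbb Z\cap[0,T]$, the point $Z(s)$ lies in the set $\{|z|\le C,\ ||v_1|-1|\le C\eta^3\}$. That set has measure at most $C\eta^3$, which proves \eqref{measure}.

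In general, mollifying in $x$ gives fields $\cA_n\to\cA$ with the same constant. If $\gamma(\cA,z)<\eta$, then $\gamma(\cA_n,z)<\eta$ for large $n$ by (b), and Fatou's lemma applies.

(d) The set $\Omega$ is open by (b) and has full measure by (c). Injectivity follows from (a). The flows $Z^n_t$ of the mollified fields converge to $Z_t$ on $\Omega$. For $\varphi\in C_c(\R^3)$, the functions $\varphi\circ Z_t^n$ are supported in a fixed bounded set and have integral $\int\varphi\,dz$. Dominated convergence gives $\int_\Omega\varphi\circ Z_t\,dz=\int\varphi\,dz$.

Thus $g(t)\,dz$ is the image of $g^0dz$ under $Z_t$, and $g$ solves the Vlasov equation. For uniqueness we use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that if a narrowly continuous family of probability measures $\mu_t$ solves the continuity equation with a vector field in $L^2(\mu_t\,dt)$, then the $\mu_t$ are the time marginals of a measure concentrated on integral curves. In our case almost all of these curves start in $\Omega$, where they are unique.
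\end{proof}

We next construct an invariant set of fields. Let $c_0$ bound $|A_{\rm free}|$, $|R^0_\pm|$ and $m+\|b\|_{L^1}$. Define functions $a,P,Q,\varrho$ of $t$ by
\begin{equation}\label{ode}
\begin{aligned}
a&=c_0+m\int_0^tP\,ds,& P&=r+c_0+a,\\
Q&=r+\int_0^t(c_0+P\varrho)\,ds,\qquad& \varrho&=c_0+4M\int_0^tP^2Q\,ds .
\end{aligned}
\end{equation}
The first two equations are linear, and so are the last two once $P$ is known. Hence these functions are finite for all $t$. Consider a field satisfying
\begin{equation}\label{inv}
A(0)=A_{\rm free}(0),\qquad|E_1|\le c_0,\qquad|A(t)|\le a(t),\qquad|R_\pm(t)|\le\varrho(t).
\end{equation}
Given $g^0\in\cD_r$, let $g$ be the density of Lemma \ref{L:char}(d). Let $\Gamma(\cA,g^0)$ be the pair generated by $g$ through \eqref{fields} and \eqref{dAl}.

On $\supp g(t)$ we have $|v_2|\le P(t)$ by conservation of $p$, and then $|v_1|\le Q(t)$ by \eqref{newton}. So the current of $g$ obeys $\|j_2(t)\|_{L^1}\le mP$ and $|j_2|\le4MP^2Q$. It follows that $\Gamma(\cA,g^0)$ satisfies \eqref{inv} again. Its first component has derivatives $\rho$ and $-j_1$, which are bounded. Together with Lemma \ref{L:avg}(a), this shows that $\Gamma(\cA,g^0)$ is a field with a constant $N$ that depends only on $r$, $T$ and the fixed quantities.

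Let $\cK=\cK(r,T)$ be the set of fields with this constant $N$ that satisfy \eqref{inv}. It is convex and compact. After enlarging $N$ if necessary, it contains $(0,A_{\rm free})$.

\begin{lemma}\label{L:fix}
The map $\Gamma:\cK\times\cD_r\to\cK$ is continuous when $\cD_r$ carries the $L^1$ distance. If $\cA\mapsto g^0_\cA$ is any continuous map from $\cK$ to $\cD_r$, then some $\cA\in\cK$ is the field of a solution of \eqref{VM} on $[0,T]$ with datum $g^0_\cA$.
\end{lemma}

\begin{proof}
Let $(\cA_n,g^0_n)\to(\cA,g^0)$. The flows converge almost everywhere, as shown in the proof of Lemma \ref{L:char}(b). Hence $g_n(t)\to g(t)$ weakly for each $t$. The generated pairs converge pointwise by \eqref{fields} and \eqref{dAl}, and therefore in the compact set $\cK$. The Schauder--Tychonoff theorem now gives a fixed point of $\cA\mapsto\Gamma(\cA,g^0_\cA)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:bounds}]
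For any solution, \eqref{fields} and Lemma \ref{L:avg}(a) show that $\cA=(E_1,A)$ is a field with some constant. By Lemma \ref{L:char}(d), $f$ is transported by its flow, so $f\le M$. Consider $\|A(t)\|_\infty$, the largest values of $|v_2|$ and $|v_1|$ on $\supp f(t)$, and $\max_\pm\|R_\pm(t)\|_\infty$. The computation following \eqref{inv} shows that they satisfy \eqref{ode} with $\le$ in place of $=$. By Gronwall's inequality they are bounded by $a$, $P$, $Q$ and $\varrho$. Thus $\cA=\Gamma(\cA,f^0)\in\cK$, and all the bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flow}]
The statements about the flow are contained in Lemma \ref{L:char}. Lemma \ref{L:fix}, with $g^0_\cA\equiv f^0$, gives a solution on $[0,n]$ for each $n$. For $n\ge T$ the restrictions of their fields lie in $\cK(r,T)$. A diagonal subsequence converges on every $[0,T]$. The limit is a fixed point of $\Gamma(\cdot,f^0)$ for every $T$, and so defines a global solution.
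\end{proof}

\section{Uniqueness and regularity for transversal solutions}

We now allow particles to cross the speed of light any number of times, provided that they do so with nonzero acceleration.

\begin{theorem}\label{T:trans}
Let $f$ be a transversal solution on $[0,T]$ with datum $f^0\in\cD$.
\begin{enumerate}
\item[(a)] There are $\delta_0,\alpha,C>0$, depending on $f$, such that every solution $\tilde f$ on $[0,T]$ with $\tilde f^0\in\cD$ and $d_\infty(f^0,\tilde f^0)\le\delta_0$ is transversal and satisfies, for $t\le T$,
\begin{equation}\label{stab}
d_\infty(f(t),\tilde f(t))+\|(\tilde E-E,\tilde B-B)(t)\|_\infty\le C\,d_\infty(f^0,\tilde f^0)^\alpha .
\end{equation}
In particular, $f$ is the only solution on $[0,T]$ with datum $f^0$.
\item[(b)] If $f^0\in C^1$, then $f$ is classical.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:cont}
Let $f$ be a classical solution on $[0,T^*)$, with $T^*<\infty$, that has no classical extension past $T^*$. Then there are points $(t_n,x_n,v_n)\in\supp f$ with $t_n\to T^*$ along which $|v_1|\to1$ and $E_1+v_2B\to0$.
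\end{corollary}

We first note that a solution with field $\cA$ is transversal if and only if
\begin{equation}\label{transv}
\gamma(\cA,\cdot)\ge\eta\quad\text{on }\supp f^0\quad\text{for some }\eta>0 .
\end{equation}
Indeed, the characteristics issuing from $\Omega\cap\supp f^0$ stay in the compact set $\supp f$. If that set has no grazing point, \eqref{transv} holds on the dense subset $\Omega\cap\supp f^0$, and then on all of $\supp f^0$ by continuity. Conversely, under \eqref{transv} the set $\supp f$ is the union of these characteristics.

\begin{proof}[Proof of Theorem \ref{T:trans}(a)]
Let $d_\infty(f^0,\tilde f^0)<\delta\le1$, and let $\pi$ be a measure with marginals $f^0dz$ and $\tilde f^0d\tilde z$ that is concentrated on $\{|z-\tilde z|\le\delta\}$. Choose $r$ so that $\{|z|\le r\}$ contains the unit neighborhood of $\supp f^0$. Both fields then belong to $\cK(r,T)$. Constants may depend on the $\eta$ of \eqref{transv}.

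The pairs with $z\in\supp f^0$, $\gamma(\tilde\cA,\tilde z)>0$ and $|z-\tilde z|\le\delta$ form a set $\Sigma$ of full $\pi$-measure. For such a pair, let $Z$ and $\tilde Z$ be the characteristics of the two fields issuing from $z$ and $\tilde z$. Put
$$Y=\tilde X-X,\qquad u(s)=\sup_\Sigma|\dot Y(s)|,\qquad D(t)=2\delta+\int_0^tu\,ds .$$
Fix $t$ with $D:=D(t)\le D_0$. On $[0,t]$ we have $|Y|\le D$, and $|\dot Y|\le C\sqrt D$ by Lemma \ref{L:force}. Under $\pi$, the points $Z(s)$ and $\tilde Z(s)$ are distributed with the bounded, compactly supported densities $f(s)$ and $\tilde f(s)$. We will show that $u(t)\le CD\log(1/D)$.

\emph{Step 1: the potentials.} Let $I$ be an interval, bounded or not. If exactly one of $X(s)$, $\tilde X(s)$ lies in $I$, then $X(s)$ is within $D$ of an endpoint. This event has $\pi$-measure at most $CD$. Hence $|\tilde E_1-E_1|\le CD$. Since $V_2=p-A$ and $|\tilde p-p|\le C\delta$, we also have
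$$|\tilde V_2-V_2|(s)+\Big|\int_I(\tilde j_2-j_2)(s,y)\,dy\Big|\le C\big(D+\|(\tilde A-A)(s)\|_\infty\big).$$
Inserting this in \eqref{dAl} and using Gronwall's inequality, we obtain on $[0,t]$
\begin{equation}\label{step1}
|\tilde E_1-E_1|+|\tilde A-A|+|\tilde V_2-V_2|+\Big|\int_I(\tilde j_2-j_2)\,dy\Big|\le CD .
\end{equation}

\emph{Step 2: the waves.} We treat $R_+$, as $R_-$ differs only in signs. With $\Xi=X-s$, $\tilde\Xi=\tilde X-s$ and $W=V_1-1$, define
$$G(s,\xi)=\int_{-\infty}^\xi(\tilde R_+-R_+)(s,y+s)\,dy
=-\int_0^s\!\!\int\big(\tilde V_2\one_{\{\tilde\Xi<\xi\}}-V_2\one_{\{\Xi<\xi\}}\big)\,d\pi\,d\tau .$$
This is a $C^1$ function, and $|G|+|\partial_sG|\le CD$ by \eqref{step1}. We claim that
\begin{equation}\label{step2}
[G(s)]_{1/2}\le CD,\qquad|\partial_\xi G|\le C\sqrt D\qquad(s\le t).
\end{equation}

Let $D\le h\le1$ and $I=(\xi,\xi+h)$. In the formula for $G(s,\xi+h)-G(s,\xi)$, replacing $\tilde V_2$ by $V_2$ costs at most $CDh$. It remains to estimate
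\begin{equation}\label{main}
\int_0^s\!\!\int V_2\big(\one_I(\tilde\Xi)-\one_I(\Xi)\big)\,d\pi\,d\tau .
\end{equation}
Take $\lambda=C_1\sqrt h$ with $C_1$ so large that $|\dot Y|\le\lambda/2$. Split the integrand using the factors $1-\phi(W/\lambda)$ and $\phi(W/\lambda)$. The first part lives where $|W|\le2\lambda$ and $\Xi$ is within $D$ of an endpoint of $I$. It is therefore at most $CD\lambda$.

In the second part, replace $\one_I$ by any $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$. For $0\le\theta\le1$ put
$$\Xi_\theta=\Xi+\theta Y,\qquad\Psi_\theta=\frac{V_2\,Y\,\phi(W/\lambda)}{W+\theta\dot Y}.$$
Then
$$V_2\,\phi(W/\lambda)\big(\zeta(\tilde\Xi)-\zeta(\Xi)\big)=\int_0^1\Psi_\theta\,\frac{d}{d\tau}\zeta(\Xi_\theta)\,d\theta .$$
Where $\phi(W/\lambda)\ne0$ we have $|W+\theta\dot Y|\ge|W|/2$. Since $W$, $\dot W$, $\ddot Y$, $V_2$ and $\dot V_2$ are bounded,
$$|\Psi_\theta|\le CD\,W^{-2}\one_{\{|W|\ge\lambda\}},\qquad|\dot\Psi_\theta|\le C(D+u)\,W^{-2}\one_{\{|W|\ge\lambda\}} .$$
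Moreover, $\zeta(\Xi_\theta)\ne0$ forces $|\Xi-\xi|\le2h$. At each time the bound on $f$ gives
$$\int W^{-2}\,\one_{\{|\Xi-\xi|\le2h,\ |W|\ge\lambda\}}\,d\pi\le Ch/\lambda .$$
An integration by parts in $\tau$ now bounds the second part by
$$C\,\frac h\lambda\Big(D+\int_0^tu\,d\tau\Big)\le CD\sqrt h .$$
Letting $\zeta\to\one_I$, we conclude that \eqref{main} is $O(D\sqrt h)$.

Thus $|G(s,\xi+h)-G(s,\xi)|\le CD\sqrt h$ for all $h\ge D$, the case $h\ge1$ being covered by $|G|\le CD$. Since $[\partial_\xi G(s)]_{1/2}\le2N$, the case $h=D$ gives $|\partial_\xi G|\le C\sqrt D$. This in turn gives the H\"older bound for $h\le D$, and \eqref{step2} follows.

\emph{Step 3: the trajectories.} By \eqref{newton} and \eqref{step1},
\begin{equation}\label{step3}
\begin{aligned}
\ddot Y={}&F(s,\tilde X,p)-F(s,X,p)\\
&+\tfrac12\tilde V_2\big((\tilde R_+-R_+)-(\tilde R_--R_-)\big)(s,\tilde X)+O(D).
\end{aligned}
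\end{equation}
Integrate over $[0,t]$. The first line is controlled by \eqref{loglip}. The term containing $R_+$ is $\frac12\int_0^t\tilde V_2\,\partial_\xi G(s,\tilde\Xi)\,ds$. Now take $\lambda=C_1\sqrt D$. The set $\{|W|<\lambda\}$ contributes at most $C\lambda\sqrt D\le CD$. On its complement, Lemma \ref{L:osc} applies with $\beta=0$, $H=CD$ and $U=\tilde V_2$, and gives $CD\log(1/D)$. The term containing $R_-$ is estimated in the same way.

We have proved that $\dot D=u\le CD\log(1/D)$ as long as $D\le D_0$. For small $\delta$, this gives $D(T)\le(2\delta)^{\exp(-CT)}$. By \eqref{step1} and \eqref{step2}, the differences of the fields and of the characteristics are $O(\sqrt{D(T)})$. Letting $\delta\downarrow d_\infty(f^0,\tilde f^0)$ proves \eqref{stab}. Finally, \eqref{step3} shows that $\ddot Y=O(\sqrt{D(T)})$ as well. So for small $\delta$ we have $\gamma(\tilde Z)\ge\eta/2$ on $\Sigma$, and $\tilde f$ satisfies \eqref{transv} by continuity.
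\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trans}(b)]
We may define $f(t,z)=f^0(Z(0))$ at every point, where $Z$ is any characteristic with $Z(t)=z$. Indeed, either $Z$ is unique, or all such characteristics have $\gamma=0$ and start outside $\supp f^0$.

Apply Lemma \ref{L:char}(a) to two nearby points, one of which lies in $\supp f(t)$. This shows that $f$ is uniformly $\beta$-H\"older in $z$ for some $\beta\in(0,1)$. Then $\Box A=j_2$ is $\beta$-H\"older in $x$, and $[R_\pm(t)]_{(1+\beta)/2}$ is bounded by Lemma \ref{L:avg}(b). So \eqref{extra} holds. A second application of Lemma \ref{L:char}(a) shows that $f$ is Lipschitz in $z$, and hence in $t$ by the Vlasov equation.

By Lemma \ref{L:avg}(c), $\partial_xR_\pm$ is continuous. So are $\partial_tR_\pm=\mp\partial_xR_\pm-j_2$, $\partial_xE_1=\rho$ and $\partial_tE_1=-j_1$. The fields are therefore $C^1$, and so are the flow and $f$.
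\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cont}]
Otherwise $||v_1|-1|+|E_1+v_2B|$ has a positive lower bound on $\supp f$ for $t_0\le t<T^*$, with some $t_0<T^*$. The fields $E_2(t_0)$ and $B(t_0)$ lie in $C^1_c$, so we may restart at $t_0$. Theorem \ref{T:flow} provides a global solution from that time, and it equals $f$ on $[t_0,T^*)$ by Theorem \ref{T:trans}(a). Along its characteristics, $V_1$ and $\dot V_1$ are uniformly H\"older continuous on $[t_0,T^*+1]$. Hence it remains transversal for a short time past $T^*$. By Theorem \ref{T:trans}(b) it is a classical extension of $f$.
\end{proof}

\section{Global well-posedness for generic initial data}

Let $\cG_T$ be the set of data in $\cD$ that launch a transversal solution on $[0,T]$, and let $\cG=\bigcap_{n\ge1}\cG_n$. Write $d$ for the sum of $d_\infty$ and the $L^1$ distance. The first theorem says that grazing can be avoided by moving an arbitrarily small amount of mass an arbitrarily short distance. Its hypothesis $\|f^0\|_\infty<M$ is no restriction, since $M$ may be chosen freely.

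\begin{theorem}\label{T:lusin}
Let $T,\epsilon>0$, and let $f^0\in\cD$ with $\|f^0\|_\infty<M$. There is $g^0\in\cG_T$ with
$$\big|\{g^0\ne f^0\}\big|<\epsilon,\qquad d_\infty(f^0,g^0)\le\epsilon,\qquad\|g^0\|_\infty<M .$$
If $f^0\in C^k$ with $1\le k\le\infty$, then $g^0\in C^k$, and $g^0$ launches a classical solution on $[0,T]$.
\end{theorem}

\begin{theorem}\label{T:generic}
\leavevmode
\begin{enumerate}
\item[(a)] For every $T$, the set $\cG_T$ is open in $(\cD,d_\infty)$, and $\cG_T\cap C_c^\infty$ is dense in $(\cD,d)$. In particular, for either metric, an open dense subset of $\cD\cap C^1$ consists of data that launch a classical solution on $[0,T]$.
\item[(b)] The set $\cG$ is a dense $G_\delta$ in each of the complete metric spaces $(\cD,d)$ and $(\cD,d_\infty)$. Every datum in $\cG$ launches exactly one global solution, and this solution satisfies the stability estimate \eqref{stab} on each bounded time interval. Every $f^0\in\cD$ with $\|f^0\|_\infty<M$ agrees with an element of $\cG$ outside a set of arbitrarily small measure.
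\item[(c)] Suppose $\frac43\pi r^3M>m$. For the $L^1$ distance alone, a dense $G_\delta$ subset of $\cD_r$ consists of data that launch exactly one global solution.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:lusin}]
Cover $\supp f^0$ by finitely many disjoint half-open cubes $\mathcal Q_i$ of diameter at most $\epsilon$. Choose $r$ so that they all lie in $\{|z|\le r\}$, and let $\cK=\cK(r,T)$. Fix nonzero smooth functions $0\le\psi_i\le1$, supported in the interiors of the $\mathcal Q_i$, with $\sum_i|\supp\psi_i|<\epsilon/2$.

Let $\eta>0$ be small. By Lemma \ref{L:char}(b), $\gamma$ is uniformly continuous on the compact set $\cK\times\{|z|\le r+1\}$. So there is a single mollifier $\omega$, supported in the unit ball, such that
$$|\gamma(\cA,\cdot)*\omega-\gamma(\cA,\cdot)|\le\eta/2\quad\text{on }\{|z|\le r\},\quad\text{for every }\cA\in\cK .$$
Define
$$\chi_\cA=\phi\big(\eta^{-1}\,\gamma(\cA,\cdot)*\omega\big).$$
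This function is smooth in $z$ and depends continuously on $\cA$. On $\{|z|\le r\}$ it vanishes where $\gamma(\cA,\cdot)<\eta/2$, and it equals one where $\gamma(\cA,\cdot)\ge3\eta$. By \eqref{measure},
\begin{equation}\label{cut}
\big|\{|z|\le r:\ \chi_\cA(z)\ne1\}\big|\le C\eta,
\end{equation}
with $C$ independent of $\cA$ and $\eta$.

We delete the nearly grazing particles and return their mass to the same cube:
$$g^0_\cA=\chi_\cA\Big(f^0+\sum_i\mu_i(\cA)\psi_i\Big),\qquad
\mu_i(\cA)=\frac{\int_{\mathcal Q_i}(1-\chi_\cA)f^0\,dz}{\int\chi_\cA\psi_i\,dz}.$$
By \eqref{cut}, the denominators are at least $\frac12\int\psi_i\,dz$ for small $\eta$, and $\mu_i(\cA)\to0$ as $\eta\to0$, uniformly on $\cK$. Fix $\eta$ so small that, for every $\cA\in\cK$,
$$\|g^0_\cA\|_\infty<M,\qquad\big|\{g^0_\cA\ne f^0\}\big|<\epsilon .$$
The functions $g^0_\cA$ and $f^0$ have the same mass in each cube. Hence $g^0_\cA\in\cD_r$ and $d_\infty(f^0,g^0_\cA)\le\epsilon$.

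The map $\cA\mapsto g^0_\cA$ is continuous into $L^1$. By Lemma \ref{L:fix}, some $\cA\in\cK$ is the field of a solution with datum $g^0:=g^0_\cA$. By construction, $\gamma(\cA,\cdot)\ge\eta/2$ on $\supp g^0$. This is \eqref{transv}, so $g^0\in\cG_T$. Finally, $g^0$ is as smooth as $f^0$, and Theorem \ref{T:trans}(b) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
(a) Every datum has a solution by Theorem \ref{T:flow}, so $\cG_T$ is open by Theorem \ref{T:trans}(a). Given $f^0\in\cD$, form the dilation $\sigma^{-3}f^0(z/\sigma)$ with $\sigma>1$ close to one, and mollify it. The result is a smooth element of $\cD$ with supremum less than $M$, and it can be made arbitrarily $d$-close to $f^0$. Theorem \ref{T:lusin} now gives density, since $\|g^0-f^0\|_{L^1}\le M|\{g^0\ne f^0\}|$ for any two elements of $\cD$.

(b) A $d_\infty$-Cauchy sequence in $\cD$ has uniformly bounded supports, so it has a weak-$*$ limit point in $\cD$. The whole sequence converges to that point, because $d_\infty$ is weakly lower semicontinuous. Thus $\cD$ is complete for $d_\infty$, and hence also for $d$. By (a) and Baire's theorem, $\cG$ is a dense $G_\delta$ in both spaces. Existence, uniqueness and stability follow from Theorems \ref{T:flow} and \ref{T:trans}.

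For the last statement, start from $g_0=f^0$. Use Theorem \ref{T:lusin} repeatedly to choose $g_n\in\cG_n$ with $\|g_n\|_\infty<M$ and
$$\big|\{g_n\ne g_{n-1}\}\big|<2^{-n}\epsilon,\qquad d_\infty(g_n,g_{n-1})\le2^{-n}\min(1,\delta_1,\dots,\delta_{n-1}).$$
Here $\delta_k>0$ is chosen so that the closed $d_\infty$-ball of radius $\delta_k$ about $g_k$ lies in $\cG_k$. The sequence converges in $(\cD,d)$. Its limit lies in each of these balls, hence in $\cG$, and it equals $f^0$ outside a set of measure less than $\epsilon$.

(c) Fix $T$ and a metric for the topology of $\cK(r,T)$. For $f^0\in\cD_r$, let $\Delta(f^0)$ be the diameter of the set $\{\cA\in\cK:\Gamma(\cA,f^0)=\cA\}$. A solution is determined by its datum and its field, so it is unique on $[0,T]$ exactly when $\Delta(f^0)=0$. By Lemma \ref{L:fix} and compactness, $\Delta$ is upper semicontinuous for the $L^1$ distance. Its zero set is therefore a $G_\delta$, and it contains $\cG_T\cap\cD_r$.

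The latter set is dense in $\cD_r$. To see this, take a convex combination of $f^0$ with a small multiple of the uniform density of mass $m$ on $\{|z|\le r\}$, and contract it slightly while preserving its mass. This gives a nearby datum with supremum less than $M$ and support in $\{|z|<r\}$. Apply Theorem \ref{T:lusin} to it with small $\epsilon$. Since $\cD_r$ is complete in $L^1$, intersecting over $T=1,2,\dots$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{B} E. V. Bulinskaya, On the mean number of crossings of a level by a stationary Gaussian process, \emph{Theory Probab. Appl.} 6 (1961).

\bibitem{CL} J. A. Carrillo and S. Labrunie, Global solutions for the one-dimensional Vlasov--Maxwell system for laser-plasma interaction, \emph{Math. Models Methods Appl. Sci.} 16 (2006); arXiv:math/0609397.

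\bibitem{CJ} N. Champagnat and P.-E. Jabin, Well-posedness in any dimension for Hamiltonian flows with non BV force terms, arXiv:0904.1119.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Global weak solutions of Vlasov--Maxwell systems, \emph{Comm. Pure Appl. Math.} 42 (1989), 729--757.

\bibitem{G} L. Galeati, The 2D Euler equations are well-posed for generic initial data in $L^2$, arXiv:2604.14100.

\bibitem{GH} O. Glass and D. Han-Kwan, On the controllability of the relativistic Vlasov--Maxwell system, arXiv:1211.7236.

\bibitem{GPS} R. Glassey, S. Pankavich and J. Schaeffer, Separated characteristics and global solvability for the one and one-half dimensional Vlasov Maxwell system, arXiv:1604.04590.

\bibitem{GS} R. Glassey and J. Schaeffer, On the ``one and one-half dimensional'' relativistic Vlasov--Maxwell system, \emph{Math. Methods Appl. Sci.} 13 (1990), 169--179.

\bibitem{GStr} R. Glassey and W. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, \emph{Arch. Rational Mech. Anal.} 92 (1986), 59--90.

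\bibitem{JM} P.-E. Jabin and N. Masmoudi, DiPerna--Lions flow for relativistic particles in an electromagnetic field, arXiv:1205.5244.

\bibitem{L} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{NAP} C. Nguyen, J. Anderson and S. Pankavich, A one-dimensional kinetic model of plasma dynamics with a transport field, arXiv:1312.4623.

\bibitem{OAI} OpenAI, Global classical solutions of the three-dimensional relativistic Vlasov--Maxwell system, preprint, September 2026, github.com/openai/math.

\bibitem{W} Z. Wang, Global propagation of momentum moments for the relativistic Vlasov--Poisson system, arXiv:2612.01410.

\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.

\end{thebibliography}

\end{document}
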